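# Ruling out joint reality of any incompatible observables under arbitrarily weak operational completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A no-go theorem for predetermined values is only as strong as its assumption is weak. Joint reality of two qubit observables has been excluded under operational completeness, by which indistinguishable ensembles have the same joint value statistics. We show that on many copies it suffices to assume that these statistics are not almost perfectly distinguishable. The conclusion then holds for every set of observables that is not jointly measurable, sharp or unsharp, in any finite dimension and with any finite number of outcomes. Only product preparations are needed, convergence is exponential, and we determine the exact rate at which the values must hide information from all measurements. We also find the exact asymptotic tolerance under arbitrary noise that is common to the copies. In particular, every incompatible pair withstands any fraction of global white noise below one half, which is the most that any pair can withstand.

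*Introduction.—* Observables are jointly real if each has a value before anyone chooses which to measure. The debate opened by Einstein, Podolsky and Rosen [1] has shown that such values can be excluded only with a further assumption, such as locality [2] or noncontextuality [3,4]. Hall and Rivas [5] introduced a particularly economical one, *operational completeness*: ensembles that no measurement can tell apart have the same joint value statistics. Their inequalities for two binary observables extend those of Pusey [6]. Zhang *et al.* [7] violated them with a trapped ion. For the states used there, the linear and nonlinear tests tolerate dephasing factors up to 0.354 and 0.569.

Two kinds of strengthening are known. One widens the class of observables: every incompatible set is preparation contextual [8]. The other weakens the assumption, by letting the hidden statistics of equivalent ensembles differ by a bounded amount, which Marvian called inaccessible information [9,10]. Extreme violations are known for specially designed measurements [11], and by repetition of a two-setting Bell violation [12]. Read as a remote preparation, the latter gives almost disjoint value statistics for incompatible pairs that are binary or projective [13]. This route is restricted, since there are incompatible sets that violate no bipartite Bell inequality [14]. Can the widest class of observables and an arbitrarily weak assumption be had together, and how much noise does such a test survive?

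Here we answer both questions. We prove a zero–one law: the necessary failure of operational completeness on $N$ systems is zero for jointly measurable observables, and otherwise tends exponentially to its logical maximum. The values of different systems may be correlated in any way. We then give exact formulas for the information hidden per system and for the tolerance under common noise. As a by-product, two Bell settings per party suffice down to white-noise visibility $1/2$. All results are theoretical.

*No-go inequalities.—* Consider $m\ge2$ observables on $\mathbb C^d$, described by positive operator-valued measures (POVMs) $A_x=\{A_{c|x}\}$ with outcomes $c=1,\dots,n$. Ref. [7] has $m=n=d=2$. There are $L=n^m$ value assignments $a=(a_1,\dots,a_m)$. The observables are *jointly measurable* if they are the marginals of one POVM $\{G_a\}$, and *incompatible* otherwise. Their robustness [15] is the least $r\ge0$ for which the POVMs $(A_{c|x}+r\mathbb 1/n)/(1+r)$ are jointly measurable. Thus $r>0$ exactly for incompatible observables.

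On $N$ systems, joint reality means that each run has a table of values $\alpha=(\alpha_x^i)$. Its row $x$ is revealed if $A_x$ is measured on all the systems $i=1,\dots,N$. A *value model* assigns a distribution $P_\sigma$ of tables to the preparation of each $N$-system state $\sigma$. We require only that each row has its Born distribution. Neither linearity in $\sigma$ nor independence between systems is assumed.

An ensemble $\varepsilon$ is a finite random mixture of preparations, and $P_\varepsilon$ is the corresponding mixture of the $P_\sigma$. Two ensembles are equivalent, $\varepsilon\simeq\varepsilon'$, if they have the same density operator. We call a model *$\delta$-complete* if the total variation distance obeys

$$\|P_\varepsilon-P_{\varepsilon'}\|_{\rm TV}\le\delta\quad\text{whenever }\varepsilon\simeq\varepsilon'. \tag{1}$$

Operational completeness, stated for probabilities, is the case $\delta=0$, while $\delta=1$ assumes nothing. Let $\delta_N$ be the infimum of the $\delta$ for which a $\delta$-complete model exists. Joint reality is ruled out under every tolerance $\delta<\delta_N$.

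We begin with one system, using the convex duality behind incompatibility witnesses [16]. A *witness* is a family of positive operators of the form

$$\tau_a=\sum_xX_{a_x|x}\ge0,\qquad \operatorname{tr}\bar\tau=1,$$

where the $X_{c|x}$ are Hermitian and $\bar\tau$ is the uniform average of $\tau_a$. Let $\rho_{c|x}\ge0$ be the average of $\tau_a$ over all $a$ with $a_x=c$, and put $\omega=(m-1)\bar\tau$. Since $\rho_{c|x}=X_{c|x}+\bar\tau-\frac1n\sum_{c'}X_{c'|x}$, we have

$$\omega+\tau_a=\sum_x\rho_{a_x|x}\quad\text{for every }a. \tag{2}$$

With traces as weights, the two sides describe equivalent ensembles. For $m=2$, each such equation is a crossing of two line segments, as in the geometry of Refs. [5,7].

If $\delta=0$, both sides give the same weight to the event $\alpha=a$. Dropping the nonnegative contribution of $\tau_a$ and summing over $a$ yields

$$\ell=m-1-\sum_xe_x\le0,\qquad e_x=\sum_c\operatorname{tr}(\rho_{c|x}A_{c|x}). \tag{3}$$

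The formula for $\rho_{c|x}$ also gives $\ell=-\sum_{x,c}\operatorname{tr}(X_{c|x}A_{c|x})$.

Every incompatible set violates Eq. (3). For $0\le r'<r$, the family $A_{c|x}+r'\mathbb 1/n$ lies outside the closed convex cone of marginals of positive families $\{G_a\}$. A separating functional supplies $X_{c|x}$ with all $\tau_a\ge0$ and

$$\sum_{x,c}\operatorname{tr}(X_{c|x}A_{c|x})+r'\operatorname{tr}\bar\tau<0 .$$

If $\bar\tau$ were zero, every $\tau_a$ would vanish, $X_{c|x}$ would not depend on $c$, and the left side would be zero. We may therefore normalize $\operatorname{tr}\bar\tau=1$, which gives $\ell>r'$. Witnesses form a compact set, so some witness has

$$r\le\ell\le m-1. \tag{4}$$

Hence $\delta_1>0$ for incompatible observables, in line with Ref. [8]. Our main result turns any such violation into a maximal one.

**Result 1 (zero–one law).** For jointly measurable observables, $\delta_N=0$ for all $N$. For incompatible observables, put

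$$\kappa=\frac{r^2}{32\,m(m-1)\,n^m}. \tag{5}$$

Then in every value model, and for every $M\ge2$, there are $M$ mutually equivalent product ensembles that can be identified from the table of values with average error at most $(M-1)e^{-\kappa N}$. In particular,

$$\delta_N\ge1-2e^{-\kappa N}. \tag{6}$$

A *product ensemble* draws each system independently from its own single-system ensemble. For two observables, $\kappa=r^2/(64n^2)$.

Since $M$ may grow exponentially, the values hold an extensive amount of information that no measurement can reach. To quantify it, let $\mathcal F$ be a finite family of equivalent single-system ensembles with a prior. Let $I_Q(\mathcal F)$ be the mutual information, in nats, between the member prepared and the values in a single-system model $Q$. Define

$$C=\min_Q\,\sup_{\mathcal F}\,I_Q(\mathcal F). \tag{7}$$

**Result 2 (exact rate).** If $0<R<C$, every $N$-system value model has $\lceil e^{RN}\rceil$ equivalent product ensembles that the values identify with error tending to zero, uniformly in the model. If $R>C$, there are models in which the error stays bounded away from zero for all such families.

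Correlating the values of different systems therefore cannot reduce the hidden information below $C$ per system. Results 1 and 2 together give $C\ge\kappa$.

*Robustness against noise.—* Fixed noise acting independently on each system just changes the POVMs. By Result 1, it is tolerated for every $\delta<1$ until the observables become jointly measurable.

Noise shared by the systems, such as a slowly drifting field, behaves differently. Suppose that a channel $\Lambda$ is drawn once per run from an arbitrary distribution and acts on each system before measurement. Let $\pi_x$ be the distribution of the effective POVM $\Lambda^\dagger(A_x)$. Row $x$ must now have its noise-averaged Born distribution. Only one row is ever observed, so a model may assign different noise to different rows. This turns out to be its only advantage.

**Result 3 (exact noise law).** For every $N$ one has $\delta_N\le\delta_\infty$, and $\delta_N\to\delta_\infty$, where

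$$\delta_\infty=\min_\gamma\ \gamma\{(B_1,\dots,B_m)\text{ is incompatible}\}. \tag{8}$$

The minimum is over probability measures $\gamma$ on $m$-tuples of POVMs with marginals $\pi_1,\dots,\pi_m$.

Results 2 and 3 are proved in the Supplemental Material. We give three applications.

First, the dephasing channel of Ref. [7] turns $(\sigma_x,\sigma_z)$ into $((1-\mu)\sigma_x,\sigma_z)$. The unsharp observables $v_1\sigma_x$ and $v_2\sigma_z$ are jointly measurable if and only if $v_1^2+v_2^2\le1$ [17], so

$$r=\sqrt{1+(1-\mu)^2}-1,\qquad \delta_N\ge1-2e^{-Nr^2/256}. \tag{9}$$

Single-qubit contextuality is known to survive for all $\mu<1$ [18], but its tolerance vanishes as $\mu\to1$. Indeed, the channel is a mixture of no dephasing and full dephasing, so Result 3 gives $\delta_1\le1-\mu$. If $\mu$ fluctuates from run to run, Eq. (8) gives $\delta_\infty=\Pr(\mu<1)$, whatever its distribution.

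Second, let the whole register be replaced by white noise with probability $1-v$, and take any incompatible pair. Each $\pi_x$ gives the original observable with probability $v$ and a trivial one otherwise. The pair is incompatible only when both are original, so

$$\delta_\infty=\max\{0,\,2v-1\}. \tag{10}$$

Treating the register as one system, the upper bound in Result 3 shows that no two observables on it do better, even entangled ones. Every incompatible pair is thus asymptotically optimal, however weak its incompatibility.

Third, the same threshold is reached in a Bell test. Let two parties share $N$ Bell pairs with probability $v$, and white noise otherwise. Each measures all $N$ qubits along the same one of two optimal Clauser–Horne–Shimony–Holt (CHSH) directions. Let $h_{xy}$ be the fraction of pairs that fail the CHSH condition for settings $x,y$. Put $g(h)=0$ for $h\le0.15$, $g(h)=1$ for $h\ge0.55$, and $g(h)=1/2$ in between.

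Local values satisfy $\sum_{x,y}h_{xy}\ge1$. So either two of the fractions exceed $0.15$, or one is at least $0.55$. In both cases the sum of the $g(h_{xy})$ is at least one, and hence

$$\sum_{x,y}\langle g(h_{xy})\rangle\ge1. \tag{11}$$

Each $h_{xy}$ concentrates at $\sin^2(\pi/8)<0.15$ on the Bell pairs and at $1/2$ on the noise. The left side therefore tends to $2(1-v)$, giving a violation for every $v>1/2$ at large $N$. For $v\le1/2$ the noise can be absorbed into one party's two measurements, making them jointly measurable, so no two-setting test succeeds. For comparison, the threshold of the standard two-setting inequalities of Collins *et al.* [19] tends to about $0.673$ on the same states.

*Test setup.—* The obstacle to repeating Eq. (3) is that it uses many equivalences, while two product ensembles use only one at each site. A model might respect just the equivalence used there. We prevent this by choosing the equivalences at random, so that the prepared states do not reveal which is being tested.

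Fix a witness satisfying Eq. (4). Independently at each site, do the following.

1. Draw a target $a$ with probability $\operatorname{tr}(\omega+\tau_a)/(mL)$, and a fair sign $s=\pm1$.
2. Select a term $j$ from the left side of Eq. (2) if $s=+1$, and from the right side if $s=-1$, with probability proportional to its trace.
3. Prepare the normalized state of that term.

Here $j$ labels one of $\omega$, $\tau_a$ and $\rho_{c|x}$. A triple $(a,s,j)$ that can occur has probability equal to the trace of term $j$ divided by $2mL$. Consequently $j$ fixes $s$, and given $j$ the target is uniform over the equations that contain $j$. There are $L$ of these for $\omega$, one for $\tau_a$, and $L/n$ for $\rho_{c|x}$.

Give site $i$ the score $z^i=s^i\,\mathbf 1[\alpha^i=a^i]$, where $\alpha^i$ is its column of values. Two facts hold in every value model.

**(I)** The table depends on the targets and signs only through the list $\boldsymbol j$ of selected terms. Given $(\boldsymbol j,\alpha)$, the scores are therefore independent, with these distributions:

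- For $j^i=\omega$, the score is $1$ with probability $1/L$, and otherwise $0$.
- For $j^i=\tau_a$, the score is nonnegative.
- For $j^i=\rho_{c|x}$, the score is $-1$ with probability $(n/L)\mathbf 1[\alpha^i_x=c]$, and otherwise $0$.

**(II)** For each fixed $x$, the pairs $(j^i,\alpha_x^i)$ are independent and identically distributed, because row $x$ has the Born distribution of a product state. They satisfy

$$\Pr(j^i=\omega)=\frac{m-1}{2m},\qquad \Pr\big(j^i=\rho_{\alpha^i_x|x}\big)=\frac{e_x}{2mn}. \tag{12}$$

*Analysis and results.—* We now prove Result 1. If a joint POVM $G$ exists, the statistics of $G^{\otimes N}$ form a model that is linear in the state, so $\delta_N=0$.

Otherwise, fix any model. Draw one string of targets and $M$ independent strings of signs $s_1,\dots,s_M$. Let $\varepsilon_k$ be the product ensemble obtained from steps 2 and 3 with the signs $s_k$. By Eq. (2), all these ensembles have the same density operator, proportional to $\bigotimes_i(\omega+\tau_{a^i})$. From the table, guess the index $k$ that maximizes

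$$S_k=\sum_is_k^i\,\mathbf 1[\alpha^i=a^i].$$

We average the error over the strings. By symmetry, assume that $\varepsilon_1$ is prepared. Then $S_1-S_2=2\sum_ib^iz^i$, where the $b^i=\mathbf 1[s_1^i\ne s_2^i]$ are fair bits, independent of each other and of the targets, $s_1$, $\boldsymbol j$ and $\alpha$.

For $0<\theta\le1/4$, put $u=1-e^{-\theta}$ and $u'=e^\theta-1$, and define

$$f_x(j,c)=\begin{cases}\big(1-\frac{u}{2L}\big)^{1/m},&j=\omega,\\[2pt] 1+\frac{nu'}{2L},&j=\rho_{c|x},\\[2pt] 1,&\text{otherwise.}\end{cases}$$

Fact (I) gives $\mathbb E[e^{-\theta b^iz^i}\mid\boldsymbol j,\alpha]\le\prod_xf_x(j^i,\alpha_x^i)$. Each factor involves only one row. Hölder's inequality separates the rows, however they are correlated, and fact (II) then applies:

$$\Pr(S_1\le S_2)\le\mathbb E\prod_x\prod_if_x(j^i,\alpha^i_x)\le\prod_x\big(\mathbb Ef_x^m\big)^{N/m}. \tag{13}$$

Let $y=mnu'/(2L)$. Since $mn\le L$, we have $y\le u'/2\le1$, and so $(1+y/m)^m-1\le y+y^2\le y(1+u'/2)$. Equation (12) now gives

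$$\mathbb Ef_x^m\le1-\frac1{4L}\Big[\frac{m-1}{m}\,u-e_x\,u'\Big(1+\frac{u'}2\Big)\Big].$$

In our range of $\theta$,

$$u\ge\theta-\tfrac12\theta^2,\qquad u'\big(1+\tfrac12u'\big)=\tfrac12(e^{2\theta}-1)\le\theta+\tfrac32\theta^2 .$$

Using $1+t\le e^t$ and $\sum_xe_x=m-1-\ell$, Eq. (13) becomes

$$\Pr(S_1\le S_2)\le\exp\Big\{-\frac{N}{4mL}\big[\ell\theta-2(m-1)\theta^2\big]\Big\}. \tag{14}$$

Choose $\theta=\ell/[4(m-1)]$. By Eq. (4), this is at most $1/4$ and makes the bound at most $e^{-\kappa N}$.

A union bound shows that the average error is at most $(M-1)e^{-\kappa N}$, so some choice of strings achieves this. For $M=2$ the optimal error equals $(1-\|P_{\varepsilon_1}-P_{\varepsilon_2}\|_{\rm TV})/2$, which gives Eq. (6) and completes the proof.

The form of Eq. (6) is optimal in two respects. For any two observables, $\delta_N\le1-d^{-N}$, so convergence cannot be faster than exponential. For equally unsharp $\sigma_x$ and $\sigma_z$, one has $\delta_N\le r\sqrt{8N}$, so of order $1/r^2$ systems can be necessary. Both bounds are derived in the Supplemental Material.

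*Conclusion.—* For every $\delta<1$, observables can be jointly real and $\delta$-complete on arbitrarily many systems if and only if they are jointly measurable. For all other observables, Eq. (7) gives the information hidden per system, and Eq. (8) gives the tolerance left by common noise.

The weak assumption is imposed on the $N$-system register as a whole. This is unavoidable, since two observables on one system have $\delta_1\le1-1/d$. As in Ref. [7], a laboratory test must also establish the single-system equivalences, here Eq. (2), with tomographically complete measurements. Errors in these equivalences accumulate with $N$. The best possible exponent in Eq. (6) remains open.

## Supplemental Material

### A. Proof of the noise law

Incompatible tuples form an open subset $U$ of a compact space. The admissible measures $\gamma$ form a weakly compact set, on which $\gamma(U)$ is lower semicontinuous. The minimum in Eq. (8) therefore exists.

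*Upper bound.* Take an optimal $\gamma$. The $N$-system observables are its average of the tuples $(B_1^{\otimes N},\dots,B_m^{\otimes N})$. The part from outside $U$ has weight $1-\delta_\infty$. After normalization it is jointly measurable, because jointly measurable tuples form a closed convex set. Generate the values from a joint POVM on this part, and generate the rows independently on the rest. The first part is linear in the state, so $\delta_N\le\delta_\infty$.

*Lower bound.* Choose a dense sequence of witnesses, with functionals $\ell_k$ as in Eq. (3), and set

$$U_K=\{B:\ \ell_k(B)>1/K\text{ for some }k\le K\},\qquad \beta_K=\min_\gamma\gamma(U_K).$$

By Eqs. (3) and (4), the open sets $U_K$ increase to $U$. A weak limit point $\gamma$ of the minimizers satisfies $\gamma(U_{K_0})\le\lim_K\beta_K$ for each $K_0$. Hence $\beta_K\to\delta_\infty$, and it suffices to show $\liminf_N\delta_N\ge\beta_K$ for fixed $K$.

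Divide the systems into $2K$ equal blocks, putting any remainder in a fixed state. Each witness $k\le K$ receives a test block and a calibration block. Draw targets and signs in all blocks. In the calibration blocks, also draw the terms $j$ and keep them fixed. Let $\varepsilon$ use the drawn signs in the test blocks, and let $\varepsilon'$ use the opposite signs there. These ensembles are equivalent.

Define

$$w_x(j,c)=\frac1L\Big(\frac1m\mathbf 1[j=\omega]-n\,\mathbf 1[j=\rho_{c|x}]\Big),\qquad w^i=\sum_xw_x(j^i,\alpha_x^i).$$

Fact (I) is unaffected by noise and gives $\mathbb E[z^i\mid\boldsymbol j,\alpha]\ge w^i$.

Put $t=1/(2mLK)$. Find the first $k$ whose calibration average of $w^i$ exceeds $t/2$, and let $D\in\{-1,0,1\}$ be the sign of the total score in test block $k$. Set $D=0$ if there is no such $k$. Once the random choices are fixed, $D$ is a function of the table.

Reversing the test signs exchanges $\varepsilon$ with $\varepsilon'$ and negates $D$. Averaging over the random choices therefore gives

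$$\mathbb E\,\|P_\varepsilon-P_{\varepsilon'}\|_{\rm TV}\ge\tfrac12(\mathbb E_\varepsilon D-\mathbb E_{\varepsilon'}D)=\mathbb E_\varepsilon D. \tag{15}$$

Under $\varepsilon$, the pair $(\boldsymbol j,\text{row }x)$ is distributed as if a POVM $B_x$ had been drawn from $\pi_x$, independently of $\boldsymbol j$, and measured on every system. For each $x$, adjoin such a $B_x$ by sampling its conditional distribution given that pair. The tuple $B$ has marginals $\pi_x$, so $\Pr(B\in U_K)\ge\beta_K$.

Given $B_x$, fact (II) holds for row $x$ within each block. By Eq. (12), the conditional means of the $w_x$ in a block of witness $k$ add up to $\ell_k(B)/(2mL)$. Apply Chebyshev's inequality to each row given $B_x$, and to the scores given $(\boldsymbol j,\alpha)$. With probability $1-o(1)$, uniformly in the model, both of the following hold:

- Every block average of $w^i$ is within $t/8$ of the corresponding $\ell_k(B)/(2mL)$.
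- In every test block, the average score is at least the average of $w^i$ minus $t/8$.

On this event, a selected block has average score above $t/2-3t/8>0$. Moreover, some block is selected whenever $B\in U_K$, because some calibration average then exceeds $7t/8$. So $D\ge\mathbf 1[B\in U_K]$ on this event, and $\mathbb E_\varepsilon D\ge\beta_K-o(1)$. Equation (15) completes the proof.

### B. Proof of the rate formula

We use random coding with the maximum mutual information decoder [20].

Single-system models form a compact convex set in the product topology, and each $I_Q(\mathcal F)$ is continuous and convex in $Q$. The minimum in Eq. (7) is therefore attained. For $R<C$, the open sets $\{Q:I_Q(\mathcal F)>R\}$ cover all models. Take a finite subcover and apply the minimax theorem. This gives a distribution $\lambda$ on finitely many families, and an $\eta>0$, such that

$$\sum_{\mathcal F}\lambda_{\mathcal F}\,I_Q(\mathcal F)\ge R+2\eta\quad\text{for all }Q. \tag{16}$$

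At each site draw a family $\mathcal F^i$ from $\lambda$. For each $k\le\lceil e^{RN}\rceil$, independently draw a member $\xi_k^i$ from the prior of $\mathcal F^i$. This defines equivalent product ensembles $\varepsilon_k$. Decode by maximizing the empirical conditional mutual information $\hat I(\xi_k;\alpha\mid\mathcal F)$.

Suppose $\varepsilon_1$ is prepared. Let $j^i$ be the state used at site $i$, and let $\hat Q(a|j)$ be the empirical frequency of the column $a$ among sites with state $j$. Only finitely many states occur. By the law of large numbers for each row, the marginals of $\hat Q$ approach their Born values in probability. By compactness, $\hat Q$ approaches the set of single-system models restricted to these states.

Given $(\boldsymbol j,\alpha)$, the pairs $(\mathcal F^i,\xi_1^i)$ are independent with laws $p(\mathcal F,\xi|j^i)$. The joint frequencies therefore approach $p(\mathcal F,\xi,j)\hat Q(a|j)$. By Eq. (16) and uniform continuity, $\hat I(\xi_1;\alpha\mid\mathcal F)>R+\eta$ with probability $1-o(1)$, uniformly in the model.

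For $k\ne1$, the string $\xi_k$ is independent of $\alpha$ given the families. Each conditional type has probability at most $e^{-N\hat I}$, and there are polynomially many types [20]. So the probability that some wrong index reaches $R+\eta$ is at most $\mathrm{poly}(N)\,e^{-\eta N}$. This proves the first claim.

For the converse, take a minimizer $Q$ in Eq. (7) and apply it independently to the factors of each product state. Extend the model arbitrarily to other states. Equivalent product ensembles are equivalent site by site, and their columns are independent given the index $k$. Hence $I(k;\alpha)\le\sum_iI(k;\alpha^i)\le NC$. By Fano's inequality, the error is at least $1-C/R-o(1)$.

### C. Optimality of the convergence

*Dependence on $N$.* Take $m=2$. Refine the two $N$-system POVMs into rank-one effects $|\phi_a\rangle\langle\phi_a|$ and $|\chi_b\rangle\langle\chi_b|$, and let their values be independent:

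$$P_\sigma(a,b)=\langle\phi_a|\sigma|\phi_a\rangle\langle\chi_b|\sigma|\chi_b\rangle\ge|\langle\phi_a|\sigma|\chi_b\rangle|^2 .$$

By convexity, every ensemble with density operator $\rho$ has $P_\varepsilon(a,b)\ge|\langle\phi_a|\rho|\chi_b\rangle|^2$. This common part has weight $\operatorname{tr}\rho^2\ge d^{-N}$. Coarse-graining cannot increase total variation, so $\delta_N\le1-d^{-N}$.

*Dependence on $r$.* The observables $v\sigma_x$ and $v\sigma_z$ with $v=(1+r)/\sqrt2\le1$ have robustness $r$. Each is a sharp measurement followed by a flip with probability $p=(1-v)/2$. At $p_0=(1-1/\sqrt2)/2$ they are jointly measurable and have a linear model $P^0$.

The relative entropy between the two flip distributions is at most $(p-p_0)^2/[p_0(1-p_0)]=r^2$. By Pinsker's inequality, each row of $P^0_\sigma$ is within $r\sqrt{N/2}$ of the required Born distribution, for every $\sigma$. Correct both rows by maximal couplings. The resulting valid model is within $2r\sqrt{N/2}$ of $P^0$ on every preparation. Hence $\delta_N\le4r\sqrt{N/2}=r\sqrt{8N}$.
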